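\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\RC}{\mathsf{C}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Continuity and H\"older exponent of the profile of a self-similar growth-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ged, the tree of a self-similar growth-fragmentation with index $\alpha<0$ and Malthusian exponent $\omega_-$ has a profile exactly when $\alpha>-\omega_-$. We prove, with no additional hypothesis, that the profile is then continuous. For every $\alpha<0$, we also find the exact H\"older exponent of the area of balls on every interval of radii where this area is not constant. It is the minimum of three explicit quantities, except in one resonant situation, in which a cancellation can make the profile smoother and which we also solve. Among the growth-fragmentations that come from Boltzmann planar maps, only the Brownian one is resonant.
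\end{abstract}

\textit{Classification MSC:} 60J25; 60G18; 60G17

\section{Introduction}

Let $A(t)$ be the mass of the ball of radius $t$ around the root of a measured continuum tree. When $A$ is absolutely continuous, its density is called the profile of the tree. A density is only defined almost everywhere, so it does not by itself give a size to the sphere of a prescribed radius. This paper asks whether the profile is continuous, and how smooth it is, for the trees of self-similar growth-fragmentations.

The existence of the profile is well understood. For conservative fragmentations with index $\alpha<0$, Haas \cite{H04} located the transition between absolute continuity and singularity at $\alpha=-1$. Ged \cite{G19} treated the growth-fragmentations of Bertoin \cite{B17}, endowed with the intrinsic area of \cite{BBCK}. If $\omega_-$ denotes the smallest root of the cumulant function, then $\dd A$ is singular for $\alpha\le-\omega_-$ and has a density in $L^2$ for $\alpha>-\omega_-$. Both proofs of absolute continuity rest on Plancherel's theorem. In the singular regime, Remark 1 of \cite{G19} adds, under a restriction on $\alpha$, that $A$ is H\"older continuous of every order less than $\omega_-/(2|\alpha|)$. The behaviour of $A$ at the origin was found in \cite{G22} for regularly varying jump rates.

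Much more is known in Brownian geometry, where exact tools are available. The volume of balls in the Brownian sphere is twice continuously differentiable in the radius \cite{LG}. Chapuy and Marckert \cite{CM} showed that the derivative of the closely related ISE density has H\"older exponent $1/2$. Since \cite{BBCK} places the Brownian disk in a one-parameter family of growth-fragmentations arising from planar maps, one would like to know what happens in the rest of that family.

We work under the hypotheses of \cite{G19}. Our first result is that the profile is continuous whenever it exists. The second is that, for every $\alpha<0$, the H\"older exponent of $A$ is
\begin{equation}\label{H}
H=\min\left\{\frac{\omega_-}{|\alpha|},\ \ \frac12+\frac{\omega_-}{2|\alpha|},\ \ 1+\frac{\omega_--\beta}{|\alpha|}\right\},
\end{equation}
where $\beta$ is the Blumenthal--Getoor index of the negative jumps of a cell. Exponents larger than $1$ refer to derivatives, so the profile has exponent $H-1$. The exponent is the same on every interval charged by $\dd A$, with one exception: if cells have no positive jumps and $\beta=1+|\alpha|$, the singularities responsible for the third term cancel at all positive times. We determine the local exponent in that case too.

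Section \ref{S:prel} fixes the setting and collects estimates on the mean of $A$. Section \ref{S:main} contains the main theorem, the tools, and the proof. Regularity comes from a martingale expansion and a bootstrap, and optimality from a zero--one law. The resonant case is the subject of Section \ref{S:res}, and planar maps that of Section \ref{S:maps}. Two analytic lemmas are proved in the Appendix.

\section{Preliminaries}\label{S:prel}

\paragraph{The cell-system.}
Let $\xi$ be a L\'evy process without killing, with Gaussian coefficient $\sigma^2$, L\'evy measure $\Lambda$ and Laplace exponent $\psi(q)=\log\E e^{q\xi(1)}$. We assume $\Lambda((-\infty,0))>0$. Fix $\alpha<0$ and put $\gamma=-\alpha$. The size $X$ of a cell is the Lamperti transform of $\xi$: starting from $1$, it equals $e^{\xi(r)}$ at time $\int_0^re^{\gamma\xi(r')}\dd r'$. Each negative jump of a cell creates a daughter, whose initial size is the absolute value of the jump and who evolves independently by the same rules. The system starts from one cell of size $1$, called Eve.

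It is convenient to describe a cell by its \emph{scale} $Z=X^\gamma$. Set
\[
p_1(y)=e^{\gamma y},\qquad p_2(y)=(1-e^y)_+^{\gamma}.
\]
At rate $z^{-1}\Lambda(\dd y)$, a cell of scale $z$ jumps to $zp_1(y)$ and, if $y<0$, has a daughter of scale $zp_2(y)$. Terms involving $p_2$ are omitted when $y>0$.

\paragraph{The cumulant.}
Let $\kappa(q)=\psi(q)+\int_{y<0}(1-e^y)^q\Lambda(\dd y)$. Our only assumption is the Cram\'er hypothesis of \cite{G19}: for some $\omega_->0$,
\begin{equation}\label{Cramer}
\kappa(\omega_-)=0,\qquad-\infty<\kappa'(\omega_-)<0,
\end{equation}
where the derivative is taken from the right. Define
\[
\beta=\inf\Big\{q>0:\int_{y<0}(1-e^y)^q\Lambda(\dd y)<\infty\Big\},\qquad
d=\frac{\omega_-}\gamma,\qquad \nu=1+\frac{\omega_--\beta}\gamma\ge1 .
\]
Thus $H=\min\{d,(d+1)/2,\nu\}$. We fix $q_0\in(d,2d]$ such that $\kappa(\gamma q_0)<0$.

\paragraph{The intrinsic area and the spine.}
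The sum of the $d$th powers of the scales at birth in a given generation is a uniformly integrable martingale. It defines the intrinsic area, a measure on infinite lines of descent. The height of such a line is the limit of its birth times, and $A(t)$ is the area of the lines of height at most $t$. In particular $A=0$ on $(-\infty,0]$.

We use three facts from \cite{B17,BBCK}, recalled in \cite[Section 2]{G19} and \cite[Lemmas 1 and 2]{G22}; see \cite{BCR} for a general framework that includes non-increasing cells. In the first two, $(b,z)$ runs over the birth times and initial scales of Eve's daughters.
\begin{enumerate}[label=(\alph*)]
\item For $d<q\le q_0$, we have $\E\sum z^q=1-\kappa(\gamma q)/\psi(\gamma q)\in(0,1)$.
\item $A(t)=\sum z^dA^{(b)}((t-b)/z)$, where, given Eve, the $A^{(b)}$ are independent copies of $A$.
\item $F(t):=\E A(t)$ is the distribution function of $I=\int_0^\infty e^{\eta(r)}\dd r$. Here $\eta$ is a L\'evy process with Laplace exponent $\Psi(w)=\kappa(\omega_-+\gamma w)$, and its L\'evy measure $\Pi$ is given by $\int f\,\dd\Pi=\int(p_1^df(\log p_1)+p_2^df(\log p_2))\,\dd\Lambda$.
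\end{enumerate}
Since Eve has infinitely many daughters, (b) implies that $A(\infty)>0$ almost surely.

Fix an integer $n>d+1$. We write $\Delta_\eps f(t)=f(t+\eps)-f(t)$, and $\Delta_\eps^n$ for the $n$th iterate. The next two lemmas are deduced in the Appendix from the work of Patie and Savov \cite{PS}.

\begin{lem}\label{L:Mellin}
The function $\mu(w)=\E I^{-w}$ is analytic on the strip $d-q_0<\Re w<\nu$. When $w$ and $w-1$ both lie in this strip,
\begin{equation}\label{FE}
\mu(w)=\frac{\Psi(1-w)}{w-1}\,\mu(w-1).
\end{equation}
There is $N>d$ such that $\mu(w)=O(|w|^{-N})$ on every closed substrip. If $\Lambda$ is infinite, this holds for every $N$.
\end{lem}

\begin{lem}\label{L:F}
\begin{enumerate}[label=(\roman*)]
\item For $0<s<d\wedge\nu$, we have $|\Delta^n_\eps F(u)|\le C\eps^s(1+|u|)^{-s}$ for all $u\in\R$ and $\eps>0$.
\item If $d>1$, then $F$ has a continuous derivative $k$ on $\R$. Moreover $k(u)\le C(1+|u|)^{-1-\delta}$ for some $\delta>0$, and $|\Delta_\eps k|\le C/\log(e/\eps)$ for $\eps\le1$.
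\item If $\Lambda$ is infinite, then $F$ is smooth on $(0,\infty)$ and $u^jF^{(j)}(u)$ is bounded for every $j$.
\end{enumerate}
\end{lem}

\paragraph{H\"older spaces.}
For non-integer $s>0$ and an open interval $J$, let $C^s(J)$ be the space of functions whose derivative of order $\lfloor s\rfloor$ exists and is locally $(s-\lfloor s\rfloor)$-H\"older on $J$. Orders of H\"older spaces are always taken non-integer. A function in $C^s(\R)$ that vanishes on $(-\infty,0]$ is $O(u^s)$ as $u\downarrow0$.

We use \emph{Kolmogorov's criterion} in the following form. Let $f$ be a right-continuous random function vanishing on $(-\infty,0]$, and let $s<n$. Suppose that for every $p\ge2$ we have $\E|\Delta_\eps^nf(t)|^p\le C\eps^{sp}$ on bounded sets of $(t,\eps)$. Then for $s'<s$ the $C^{s'}$ norm of $f$ on any compact interval has moments of all orders. Indeed, since $f(u)=\Delta_u^nf(-(n-1)u)$, Fubini's theorem bounds the $p$th moment of the local $B^{s''}_{p,p}$ norm for $s''<s$, and this Besov space embeds in $C^{s''-1/p}$; see \cite{T}.

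\medskip
\noindent\underline{\textit{Notation}}: $C$ and $c$ are positive constants, and $\RC$ is an almost surely finite random variable. They may change from line to line. We write $Y=O_\P(x)$ when the family $Y/x$ is tight.

\section{Regularity of the profile}\label{S:main}

\subsection{Main result}

For an open interval $J$, let $h(J)=\sup\{s:A\in C^s(J)\}$. We call the growth-fragmentation \emph{resonant} if
\[
\Lambda((0,\infty))=0,\qquad \beta=1+\gamma\qquad\text{and}\qquad \nu<(d+1)/2 .
\]

\begin{thm}\label{T:main}
Assume \eqref{Cramer} and let $H$ be given by \eqref{H}. The following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha>-\omega_-$, then $A$ is continuously differentiable on $\R$.
\item For any $\alpha<0$, $h(\R)=H$.
\item If the growth-fragmentation is not resonant, then $h(J)=H$ for every open interval $J$ such that $\dd A(J)>0$.
\end{enumerate}
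\end{thm}

The range in (i) is optimal, because $\dd A$ is singular otherwise \cite{G19}. In the singular regime, $H=\omega_-/|\alpha|$ is twice the exponent obtained in \cite{G19}. If $\alpha>-\omega_-$ and $\beta=\omega_-$, the profile is continuous but not H\"older continuous of any order, so (i) does not follow from (ii). Theorem \ref{T:res} below completes (iii) in the resonant case.

The three terms of $H$ have the following heuristic meaning. A subtree of scale $\eps$ puts a mass of order $\eps^d$ in an interval of length $\eps$. When $d>1$, about $\eps^{1-d}$ such subtrees share the interval, which gives fluctuations of order $\eps^{(d+1)/2}$. Finally, the small daughters of a cell release an area of order $\eps^\nu$ in its first $\eps$ units of time, as in \cite{G22}, and every jump of the cell changes the coefficient of this singularity.

\subsection{Toolbox}

\paragraph{Blocks.}
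We cut the life of each cell into pieces on which its scale is roughly constant. For Eve, let
\[
T=1\wedge\inf\{t:Z(t)\notin[1/2,2]\}.
\]
Her path on $[0,T]$ is the \emph{root block} $\varnothing$, with birth time $b_\varnothing=0$ and scale $z_\varnothing=1$. Its children are the continuation of Eve, with $(b_0,z_0)=(T,Z(T))$, and the daughters $(b_i,z_i)$, $i\ge1$, born during $(0,T]$. Note that $b_i\le1$ for all $i$, and $z_i\le2$ for $i\ge1$.

Repeating the construction from each child, after rescaling, gives a tree of blocks $v$ with birth times $b_v$ and scales $z_v$. The continuation of $v$ is denoted by $v0$. Let $\F_m$ be generated by the blocks of generations less than $m$. By (b) and the strong Markov property,
\begin{equation}\label{branch}
A(t)=\sum_{|v|=m}z_v^d\,A_v\Big(\frac{t-b_v}{z_v}\Big),
\end{equation}
where, given $\F_m$, the $A_v$ are independent copies of $A$. The successive blocks of a cell have i.i.d.\ positive durations in the clock of $\xi$. They therefore exhaust its life, and $\F_\infty$ contains the whole cell-system.

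Let $d<q\le q_0$ and let $M\in(0,1)$ be the expectation in (a). The Markov property gives $M=\E\sum_{i\ge1}z_i^q+M\,\E z_0^q$. Hence $\E z_0^q<1$, and $\E\sum_{i\ge0}z_i^q=M+(1-M)\E z_0^q<1$. It follows that, for some $\delta>0$ depending on $q$,
\begin{equation}\label{sum}
\E\sum_v2^{\delta|v|}z_v^q<\infty .
\end{equation}
In particular $z_v\le\RC2^{-c|v|}$, and only finitely many blocks exceed any given scale. Also, the birth times are bounded, so $A$ is eventually constant.

The letter $L$ will denote a function of the root block that is at least $1$ and has moments of all orders, and $L_v$ its copy in the block $v$. By Markov's inequality and \eqref{sum}, the probabilities of the events $\{L_v>z_v^{-\delta}\}$ and $\{z_{v0}/z_v>z_v^{-q/q_0}\}$ are summable in $v$. Thus there is $\delta_1>0$ such that, for every $\delta>0$,
\begin{equation}\label{BC}
L_v\le\RC z_v^{-\delta}\quad\text{and}\quad z_{v0}\le\RC z_v^{\delta_1}\qquad\text{for all }v.
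\end{equation}

Say that a daughter $i\ge1$ has \emph{class} $l\ge0$ if $2^{-l}<z_i\le2^{1-l}$. Such daughters are born with intensity at most $\lambda_l=2\Lambda(2^{-l-1}<p_2\le2^{2-l})$. Put $\pi_l=2^{-ld}\lambda_l$. By \eqref{Cramer} and the definition of $\nu$,
\begin{equation}\label{pi}
\sum_l(l+1)\pi_l<\infty,\qquad\sum_l2^{l(s-1)}\pi_l<\infty\quad\text{for }s<\nu .
\end{equation}

\begin{lem}\label{L:count}
There is $L$ such that, for every $l$ and every interval $J$, at most $2\lambda_l|J|+(l+1)L$ daughters of class $l$ are born in $J$. In particular $\sum_{i\ge1}z_i^d\le CL$.
\end{lem}

\begin{proof}
If a counting process $\mathcal N$ on $[0,1]$ has intensity at most $\lambda$, then $\exp(\mathcal N_t-2\lambda t)$ is a supermartingale. Apply the maximal inequality after each point of $\mathcal N$. As the mean number of points is at most $\lambda$,
\[
\P\big(\exists J:\ \mathcal N(J)>2\lambda|J|+1+x\big)\le\lambda e^{-x}.
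\]
Take $1+x$ proportional to $l+1$ and sum over $l$, using $\lambda_l\le C2^{ld}$. This shows that the smallest admissible $L$ has an exponential tail.
\end{proof}

\paragraph{The martingale expansion.}
Define
\[
D_v(t)=\sum_{i\ge0}z_{vi}^dF\Big(\frac{t-b_{vi}}{z_{vi}}\Big)-z_v^dF\Big(\frac{t-b_v}{z_v}\Big),\qquad D=D_\varnothing .
\]
Given $\F_m$, the functions $z_v^{-d}D_v(b_v+z_v\,\cdot)$, $|v|=m$, are independent copies of the continuous centered process $D$. By \eqref{branch} and martingale convergence, for each $t$, almost surely,
\begin{equation}\label{expansion}
A(t)=F(t)+\sum_vD_v(t).
\end{equation}
Here and below, sums over $v$ are taken generation by generation.

For $0<s\le d$, put
\[
r_v(t)=z_v+|t-b_v|,\qquad g_v(t)=z_v^d\,r_v(t)^{-s},\qquad
K^s_v(t)=L_vg_v(t)+g_{v0}(t)\one_{\{z_{v0}>2z_v\}} .
\]
We consider two properties, the second one for $\tau\in[0,1]$:
\begin{align}
&\text{for some $L$,}\quad|\Delta_\eps^nD(t)|\le C\eps^sK^s_\varnothing(t)\quad\text{for all }t\in\R,\ \eps>0;\tag{$B_s$}\\
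&\text{for every }q>d,\quad\sup_t\sum_vz_v^q\,r_v(t)^{-\tau}<\infty\quad\text{almost surely}.\tag{$U_\tau$}
\end{align}
By scaling, $(B_s)$ gives $|\Delta_\eps^nD_v|\le C\eps^sK_v^s$ for every $v$. By \eqref{sum}, $(U_0)$ holds.

\begin{lem}\label{L:B}
Property $(B_s)$ holds for $0<s<d\wedge\nu$.
\end{lem}

\begin{proof}
Lemma \ref{L:F}(i) gives $|\Delta^n_\eps D|\le C\eps^s(g_\varnothing+\sum_{i\ge0}g_i)$. If $z_0\le2$, then $g_0\le Cg_\varnothing$, because $s\le d$ and $b_0\le1$. It remains to show that $\sum_{i\ge1}g_i(t)\le CL(1+|t|)^{-s}$. For $|t|\ge2$, this follows from $r_i(t)\ge|t|/2$ and Lemma \ref{L:count}. For $|t|\le2$, fix $s'\in(s,d\wedge\nu)$. By Lemma \ref{L:count} and \eqref{pi}, for $r\le5$,
\[
\sum_{i\ge1:\ r_i(t)\le r}z_i^d\le C\sum_{l:\ 2^{-l}<r}\big(r\pi_l+(l+1)2^{-ld}L\big)\le CLr^{s'} .
\]
Multiply by $r^{-s}$ and sum over $r=5\cdot2^{-j}$, $j\ge0$.
\end{proof}

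Call a family $(W_v)$ \emph{admissible} if $\sum_vW_v$ converges almost surely and if, for each $m$, the variables $W_v$, $|v|=m$, are $\F_{m+1}$-measurable, absolutely summable, and independent and centered given $\F_m$. The area may have infinite variance, so we control such sums by an exponential inequality of self-normalized type, in the spirit of \cite{D}.

\begin{lem}\label{L:conc}
Assume $(U_\tau)$ and let $s_0<(d+\tau)/2$. There is $a>0$ with the following property. Given $0<s\le s_0\wedge d$ and $L$, there is an almost surely finite variable $V$ such that
\[
\P\Big(\Big|\sum_vW_v\Big|\ge V+x\Big)\le2e^{-x},\qquad x>0,
\]
for every $t\in\R$ and every admissible family with $|W_v|\le(1+z_v^{-a})K_v^s(t)$.
\end{lem}

\begin{proof}
Let $\varphi(x)=x^2\wedge|x|$. Since $e^{x-\varphi(x)}\le1+x+\varphi(x)$, a centered variable $W$ satisfies $\E\exp(W-\varphi(W)-\E\varphi(W))\le1$. Successive conditioning and Fatou's lemma give $\E\exp(\pm\sum_vW_v-Q)\le1$, where
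\[
Q=\sum_v\big(\varphi(W_v)+\E[\varphi(W_v)\mid\F_{|v|}]\big).
\]
It suffices to bound $Q$ by a finite variable that depends neither on $t$ nor on the family.

Choose $q\in(d,q_0]$ with $q\le2d+\tau-2s_0$, and set $e_v=z_v^q(1+r_v^{-\tau})$. We claim that $\varphi(g_v)\le e_v$. If $r_v\le1$, then $g_v^2\le z_v^qr_v^{2d-q-2s}\le z_v^qr_v^{-\tau}$. If $r_v>1$, then $\varphi(g_v)\le g_v^{q/d}\le z_v^q$.

On the event $\{z_{v0}>2z_v\}$ we have $r_{v0}\ge r_v$, and hence $e_{v0}\le(z_{v0}/z_v)^qe_v$. As $\E z_0^q$ and $\E L^2$ are finite, we obtain
\[
Q\le C\sum_v(1+z_v^{-2a})(L_v^2e_v+e_{v0}).
\]
If $a$ is small enough in terms of $q$ and $\delta_1$, then \eqref{BC} bounds the right-hand side by $\RC\sum_vz_v^{(d+q)/2}(1+r_v^{-\tau})$. This is bounded in $t$ by $(U_0)$ and $(U_\tau)$.
\end{proof}

Suppose in addition that $(B_s)$ holds. Applying the lemma at $t=-(n-1)u$, where $\Delta_u^nD_v(t)=D_v(u)$, we get
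\begin{equation}\label{tail}
\sum_{v:\ z_v\le z}D_v(u)=O_\P(u^sz^a),\qquad\text{uniformly in }u>0,\ z\le1 .
\end{equation}
The last tool turns regularity of $A$ into information on the blocks.

\begin{lem}\label{L:U}
Let $0<\tau<d\wedge1$. If $A\in C^\tau(\R)$ almost surely, then $(U_\tau)$ holds.
\end{lem}

\begin{proof}
For integers $m,j,i\ge0$, let $S_{m,j,i}$ be the sum of $z_v^d$ over the blocks with $|v|=m$, $z_v\le2^{-j}$ and $2^jb_v\in[i,i+1)$. Choose $t_1$ with $F(t_1)>0$. By \eqref{branch}, the sum of $z_v^dA_v(t_1)$ over the same blocks is at most $A((i+1+t_1)2^{-j})-A(i2^{-j})$. Jensen's inequality gives $\E e^{-xA(t_1)}\le e^{-cx}$ for $0\le x\le1$. A Chernoff bound conditionally on $\F_m$ therefore yields
\[
\P\Big(cS_{m,j,i}\ge A\big((i+1+t_1)2^{-j}\big)-A(i2^{-j})+2^{-jd}x\Big)\le e^{-x},\qquad x>0.
\]
Take $x=m+j+2\log(i+1)+M$, sum over $(m,j,i)$ and let $M\to\infty$. Birth times are bounded, so only $i\le\RC2^j$ matters. We obtain
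\[
S_{m,j,i}\le\RC(m+j+1)2^{-j\tau}\qquad\text{for all }m,j,i.
\]
For any $t$, the blocks of generation $m$ with $2^{-j-1}<r_v(t)\le2^{-j}$ are counted in at most three of these sums. They satisfy $z_v^{q-d}\le\RC2^{-c(m+j)}$, with $c>0$ depending on $q$. Their contribution to the sum in $(U_\tau)$ is thus at most $\RC(m+j+1)2^{-c(m+j)}$, which is summable. Blocks with $r_v(t)>1$ are handled by $(U_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\subsubsection{The lower bound on the exponent}

Suppose that $(U_\tau)$ and $(B_s)$ hold with $s<(d+\tau)/2$. Apply Lemma \ref{L:conc} to $W_v=c\,\eps^{-s}\Delta_\eps^nD_v(t)$. By \eqref{expansion}, for all $p$ and $M$,
\[
\E\big[|\Delta_\eps^n(A-F)(t)|^p\,;\,V\le M\big]\le C\eps^{sp}.
\]
Kolmogorov's criterion shows that $A-F\in C^{s'}(\R)$ almost surely, for all $s'<s$. By Lemma \ref{L:F}(i), we also have $F\in C^s(\R)$ for all $s<d\wedge\nu$.

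Together with Lemmas \ref{L:B} and \ref{L:U}, this shows that $(U_\tau)$ implies $(U_{\tau'})$ for every $\tau'<\min\{(d+\tau)/2,d,1\}$. Starting from $\tau=0$ and iterating, we find that $(U_\tau)$ holds for all $\tau<d\wedge1$. Consequently,
\begin{equation}\label{transfer}
(B_s)\text{ and }s'<s<d\wedge\tfrac{d+1}2\quad\Longrightarrow\quad A-F\in C^{s'}(\R)\text{ almost surely}.
\end{equation}
Lemma \ref{L:B} now gives $h(\R)\ge H$. In particular $A$ is continuous.

\subsubsection{Continuity of the profile}

Assume $d>1$, that is, $\alpha>-\omega_-$. Part (i) is already proved if $\nu>1$. The argument below covers $\nu=1$ as well. Write $\ell(\eps)=\log(e/\eps)$.

\begin{lem}\label{L:log}
The function $D$ is continuously differentiable. There is $c_1>0$ such that, for $t\in\R$ and $\eps\le1$,
\[
|D'(t)|\le CK^1_\varnothing(t),\qquad|\Delta_\eps D'(t)|\le C\ell(\eps)^{-c_1}K^1_\varnothing(t).
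\]
\end{lem}

\begin{proof}
Interpolating between the bounds of Lemma \ref{L:F}(ii), we find $c_1\in(0,1]$ and $\delta>0$ such that $k\le C\chi$ and $|\Delta_\eps k|\le C\ell(\eps)^{-c_1}\chi$, where $\chi(u)=(1+|u|)^{-1-\delta}$. Cut $[0,1]$ into intervals of length $2^{-l}$ and apply Lemma \ref{L:count} to each of them. This gives
\[
\sum_{i\text{ of class }l}z_i^{d-1}\chi\Big(\frac{t-b_i}{z_i}\Big)\le C\,\frac{\pi_l+(l+1)2^{-l(d-1)}L}{1+|t|}.
\]
The differentiated series defining $D$ therefore converges uniformly, and the first bound follows.

By the first part of \eqref{pi}, the classes with $2^{-l}<\sqrt\eps$ contribute at most $CL\,\ell(\eps)^{-1}(1+|t|)^{-1}$ to $D'(t)$ and to $D'(t+\eps)$. The same is true of the continuation if $z_0<\sqrt\eps$, since its contribution is then at most $Cz_0^{d-1}(1+|t|)^{-1}$. All other children satisfy $\eps/z_i\le\sqrt\eps$. For them, and for the term $-k$, we use the bound on the increments of $k$.
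\end{proof}

For $j\ge1$, let $\mathcal V_j=\{v:2^{-j-1}<z_v\le2^{-j}\}$, and let $\mathcal V_0=\{v:z_v>1/2\}$. The finite sums $R_j=\sum_{v\in\mathcal V_j}D_v$ are continuously differentiable. By \eqref{expansion} and \eqref{tail}, $A(t)=F(t)+\sum_jR_j(t)$ in probability for each $t$. It is thus enough to prove that $\sum_jR_j'$ converges locally uniformly, almost surely.

Since $d>1$, Lemma \ref{L:conc} applies with $s=s_0=1$ and $\tau$ close to $1$. Let $a$ be the corresponding constant and put $\eps_j=\exp(-2^{aj/2})$. For large $j$ and $v\in\mathcal V_j$, Lemma \ref{L:log} gives $|\Delta_{\eps_j}D_v|\le C\eps_jK^1_v$. We apply Lemma \ref{L:conc} to
\[
W_v=c\,2^{aj}\eps_j^{-1}\Delta_{\eps_j}D_v(t)\one_{\{v\in\mathcal V_j\}},\qquad x=2\cdot2^{aj/2}.
\]
The exceptional probability is at most $2\eps_j^2$. By the Borel--Cantelli lemma,
\begin{equation}\label{averages}
|\eps_j^{-1}\Delta_{\eps_j}R_j(t)|\le\RC2^{-aj/2}\qquad\text{for all $j$ and all }t\in\eps_j\mathbb Z\cap[0,j].
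\end{equation}

Next, $\sup_t\sum_{v\in\mathcal V_j}K^1_v(t)\le\RC2^{\delta j}$ for every $\delta>0$. Indeed, every block that appears in this sum has a scale $z>2^{-j-1}$, so that $z^dr^{-1}\le C2^{j(q-d+1-\tau)}z^qr^{-\tau}$. It then suffices to use \eqref{BC} and $(U_\tau)$, with $q$ close to $d$ and $\tau$ close to $1$. By Lemma \ref{L:log}, the oscillation of $R'_j$ on any interval of length $\eps_j$ is therefore at most $\RC2^{(\delta-ac_1/2)j}$. Choose $\delta<ac_1/2$. Since \eqref{averages} bounds the averages of $R_j'$ on the intervals of the grid, $\sup_{[0,j]}|R_j'|$ decays geometrically. As the $R_j$ vanish on $(-\infty,0]$, this proves (i).

\subsubsection{The upper bound on the exponent}

Let $\bar A$ be an independent copy of $A$. Say that $A$ is \emph{$s$-rigid} if $A-\bar A\in C^s(\R)$ almost surely. The following zero--one law reduces all local questions to rigidity.

\begin{lem}\label{L:01}
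If $A$ is not $s$-rigid, then almost surely $A\notin C^s(J)$ for every open interval $J$ with $\dd A(J)>0$.
\end{lem}

\begin{proof}
Choose $R$ such that $p=\P(A-\bar A\notin C^s((-1,R)))>0$. We may fix $J$ with rational endpoints. Let $\mathcal G_m$ be the set of blocks of generation $m$ with $(b_v-z_v,b_v+Rz_v)\subset J$. The measure contributed by $v$ in \eqref{branch} is carried by $[b_v,b_v+\RC2^{-cm}]$. Since $A$ is continuous, its mass tends to $0$ uniformly in $v$ as $m\to\infty$. Looking at a compact subinterval of $J$ with positive mass, we see that $\#\mathcal G_m\to\infty$ on the event $\{\dd A(J)>0\}$.

Now generate each $A_v$, $|v|=m$, by drawing two independent copies $A_v^\pm$ and selecting one with a fair sign $\varsigma_v$. On $\{\#\mathcal G_m\ge M\}$, consider $M$ blocks of $\mathcal G_m$. The number $Y$ of those for which $A_v^+-A_v^-\notin C^s((-1,R))$ is binomial with parameters $(M,p)$. Condition on everything except their signs. In the vector space of functions on $J$ modulo $C^s(J)$, we then have $A=x+\sum\varsigma_vx_v$, with $Y$ non-zero vectors $x_v$. Apply a linear form that vanishes on none of them. By the Littlewood--Offord inequality of Erd\H os \cite{E}, this sum is zero with probability at most $C(1+Y)^{-1/2}$. Hence
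\[
\P\big(A\in C^s(J),\ \#\mathcal G_m\ge M\big)\le C\,\E(1+Y)^{-1/2}.
\]
Let $m\to\infty$, and then $M\to\infty$.
\end{proof}

The effect of a single jump is described by the operator
\[
T_yf(u)=p_1^df(u/p_1)+p_2^df(u/p_2)-f(u).
\]
In terms of the Mellin transform $\widehat f(w)=\int_0^\infty f(u)u^{-w-1}\dd u$,
\begin{equation}\label{symbol}
\widehat{T_yf}=e_y\widehat f,\qquad\text{where }e_y(w)=p_1^{d-w}+p_2^{d-w}-1 .
\end{equation}

\begin{lem}\label{L:insert}
Let $E$ be $\{0\}$ or $C^s(\R)$, and suppose that $A-\bar A\in E$ almost surely. Then almost every realization $f$ of $\bar A$ has the following properties: $A-f\in E$ almost surely, and $T_yf\in E$ for $\Lambda$-almost every $y$.
\end{lem}

\begin{proof}
The first property is Fubini's theorem. By (b), $A$ is a function of the Brownian part of $\xi$ and of the Poisson measure of its jumps $(r,y)$, marked by independent copies of $A$. Let $A^+$ be obtained by adding an atom $(r,y)$ with an independent mark $A^\bullet$. The Mecke formula \cite[Theorem 4.1]{LP} gives
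\[
\iint\P(A^+-f\notin E)\,\dd r\,\Lambda(\dd y)=\E\sum_{\text{atoms}}\one_{\{A-f\notin E\}}=0 .
\]
Let $b=\int_0^re^{\gamma\xi}$ and $z=e^{\gamma\xi(r)}$, computed without the new atom. Let $A^\circ$ be the rescaled area function of the daughters born after time $b$, which is a copy of $A$. Then
\[
z^{-d}(A^+-A)(b+zu)=p_1^dA^\circ(u/p_1)+p_2^dA^\bullet(u/p_2)-A^\circ(u).
\]
For almost every $(r,y)$, the left-hand side belongs to $E$ almost surely. The right-hand side equals $T_yf$ modulo $E$.
\end{proof}

One consequence is that $A$ is not deterministic. Otherwise $T_yF=0$ for some $y<0$, and $e_y$ would vanish on $(0,1)$, whereas it is strictly increasing.

\begin{lem}\label{L:fluct}
If $s>d\wedge\frac{d+1}2$, then $A$ is not $s$-rigid.
\end{lem}

\begin{proof}
Suppose it is; we may assume $s<n$. Let $A^{[m]}$ be obtained from \eqref{branch} by replacing each $A_v$ with an independent copy $\bar A_v$. If a seminorm is almost surely finite on $A-\bar A$, then the sequence $\|A-A^{[m]}\|$ is tight, by the triangle inequality. Given $\F_m$ and the unordered pairs $\{A_v,\bar A_v\}$, we can write $A-A^{[m]}=\sum_{|v|=m}\varsigma_vx_v$, with independent fair signs and
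\[
x_v=\pm z_v^d(A_v-\bar A_v)\big((\cdot-b_v)/z_v\big).
\]
Both seminorms used below are finite on $A-\bar A$, which is constant near $\pm\infty$. They are non-zero with positive probability, since $A$ is not deterministic.

If $s>d$, take $\|f\|=\sup_{t,\eps}\eps^{-s}|\Delta^n_\eps f(t)|$. For each $v$, symmetry gives $\|A-A^{[m]}\|\ge\|x_v\|$ with conditional probability at least $1/2$. But $\|x_v\|=z_v^{d-s}\|A_v-\bar A_v\|$. The number of blocks tends to infinity and their scales tend uniformly to zero, so the supremum of these norms tends to infinity in probability. This contradicts tightness.

If $s>(d+1)/2$, choose $s'\in((d+1)/2,s)$ and take the Hilbert seminorm
\[
\|f\|^2=\int_0^\infty\!\!\int_\R|\Delta_\eps^nf(t)|^2\,\eps^{-1-2s'}\,\dd t\,\dd\eps .
\]
For any finite set of blocks, the Paley--Zygmund inequality and symmetry show that $\|A-A^{[m]}\|^2\ge\frac12\sum\|x_v\|^2$ with conditional probability at least $1/24$. On the other hand, $\|x_v\|^2=z_v^{2d+1-2s'}\|A_v-\bar A_v\|^2$, so
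\[
\sum_{|v|=m}\|x_v\|^2\ge\Big(\max_{|v|=m}z_v\Big)^{d+1-2s'}\sum_{|v|=m}z_v^d\big(1\wedge\|A_v-\bar A_v\|^2\big).
\]
The first factor tends to infinity. The last sum converges in probability to $cA(\infty)>0$, because its variance given $\F_m$ is at most $\sum_{|v|=m}z_v^{2d}$. This again contradicts tightness.
\end{proof}

It remains to account for $\nu$ when it is the strict minimum in \eqref{H}.

\begin{lem}\label{L:origin}
If $\nu<d$, then almost surely $\widehat A(w)$ is finite for $0<w<\nu$ and infinite for $w>\nu$.
\end{lem}

\begin{proof}
For $0<w<\nu$, we have $\E\widehat A(w)=\mu(w)/w<\infty$. Now let $\nu<w<d$. Since $d+1-w<\beta/\gamma$, there is a sequence $x\downarrow0$ along which $\Lambda(x<p_2\le2x)\ge x^{w-1-d}$. Choose $t_1$ and $c$ with $\P(A(t_1)\ge c)>0$. Count the jumps of $\xi$ during $[0,x]$ that satisfy $x<p_2\le2x$ and whose mark is at least $c$ at time $t_1$. Their number is a Poisson variable with mean at least a constant times $x^{w-d}$, which tends to infinity. Almost surely, it exceeds half its mean infinitely often. Since $\xi(0+)=0$, (b) gives $A(Cx)\ge cx^w$ for arbitrarily small $x$. As $A$ is non-decreasing, $\int_0^1A(u)u^{-w-1}\dd u=\infty$.
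\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
By Lemmas \ref{L:01} and \ref{L:fluct}, $h(J)\le d\wedge\frac{d+1}2$ whenever $\dd A(J)>0$. We may therefore assume $\nu<d\wedge\frac{d+1}2$. Lemma \ref{L:origin} gives $h(\R)\le\nu$, which completes (ii).

Suppose that $A$ is $s$-rigid for some $s>\nu$. Take $f$ as in Lemma \ref{L:insert}, satisfying also the conclusion of Lemma \ref{L:origin}. Since $f\ge0$, Landau's theorem \cite[Chapter II, Theorem 5b]{W} says that $\widehat f$ has no analytic continuation to a neighbourhood of $\nu$. But for $\Lambda$-almost every $y$, the bounded function $T_yf$ is $O(u^s)$, so $\widehat{T_yf}$ is analytic near $\nu$. By \eqref{symbol}, this forces $e_y(\nu)=0$, that is,
\[
e^{(\beta-\gamma)y}+(1-e^y)_+^{\beta-\gamma}=1 .
\]
Here $\beta-\gamma=\gamma(d-\nu)>0$. The equation is impossible for $y>0$, and for $y<0$ it implies $\beta-\gamma=1$. The growth-fragmentation is thus resonant. Part (iii) now follows from Lemma \ref{L:01}.
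\end{proof}

\section{The resonant case}\label{S:res}

In this section the growth-fragmentation is resonant. Then $d>1$, $d-\nu=1/\gamma$, and $\Lambda$ is infinite. Every $T_y$ annihilates $u_+^\nu$, because size is conserved at each jump. What matters is therefore the next term in the expansion of $F$ at the origin. Set
\[
\nu_*=\sup\{s:\ F(u)=c_0u^\nu+O(u^s)\text{ as }u\downarrow0,\text{ for some }c_0\in\R\}\in[\nu,\infty].
\]
By (c), this number depends only on $(\kappa,\alpha)$.

\begin{thm}\label{T:res}
In the resonant case, almost surely, every open interval $J\subset(0,\infty)$ with $\dd A(J)>0$ satisfies
\[
h(J)=H_*:=\begin{cases}\min\{(d+1)/2,\ \nu_*\}&\text{if }\sigma=0,\\[2pt]
\min\{(d+1)/2,\ \nu_*,\ \nu+1/2\}&\text{if }\sigma>0.\end{cases}
\]
\end{thm}

If $\nu_*=\nu$, we put $c_0=0$. If $\nu_*>\nu$, then $c_0$ is uniquely determined, and it is non-zero by Lemma \ref{L:origin}. Let $\widetilde F=F-c_0u_+^\nu$.

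We shall use the following interpolation fact twice. If $f(u)=O(u^{s'})$ as $u\downarrow0$ and all the functions $u^jf^{(j)}(u)$ are bounded near $0$, then $f^{(j)}(u)=O(u^{s-j})$ for all $j$ and all $0<s<s'$. This is the Landau--Kolmogorov inequality applied to $f\circ\exp$ on half-lines. With Lemma \ref{L:F}(iii), it gives
\begin{equation}\label{Ftilde}
|\widetilde F^{(j)}(u)|\le Cu^{s-j}\qquad\text{on bounded subsets of }(0,\infty),\quad 0<s<\nu_* .
\end{equation}

\subsection{The lower bound}

Put $G_y=T_yF$ and $G(u)=d\,F(u)-uF'(u)$. Fix $t>0$ and let $\Phi(r,z)=z^dF((t-r)/z)$. For $r\le T$, the process
\[
\Phi(r,Z(r))+\sum_{i\ge1:\ b_i\le r}\Phi(b_i,z_i)
\]
is the conditional expectation of $A(t)$ given Eve's past, so it is a martingale. The function $\Phi$ is continuous, smooth for $r<t$, and zero for $r\ge t$. Apply It\^o's formula up to a time $t'<t$; the drift must vanish. Letting $t'\uparrow t$, we obtain
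\begin{equation}\label{Ito}
\begin{split}
D(t)={}&\int_0^T\!\!\int Z(r-)^d\,G_y\Big(\frac{t-r}{Z(r-)}\Big)\widetilde{\mathcal N}(\dd r,\dd y)\\
&+\gamma\sigma\int_0^TZ(r)^{d-1/2}\,G\Big(\frac{t-r}{Z(r)}\Big)\dd B_r .
\end{split}
\end{equation}
Here $B$ is a Brownian motion, and $\widetilde{\mathcal N}$ is Eve's jump measure minus its compensator $Z(r)^{-1}\dd r\,\Lambda(\dd y)$.

\begin{lem}\label{L:G}
Let $0<s<H_*$. Put $x=p_1\wedge p_2$ and $m_y(u)=x^{d-\nu}(x+|u|)^{-(s-\nu)_+}$. For $(u,\eps)$ in a bounded set,
\[
|\Delta_\eps^nG_y(u)|\le C\eps^sm_y(u),\qquad|\Delta^n_\eps G(u)|\le C\eps^s|u|^{-(s-\nu)_+},
\]
and $|G_y(u)|\le C|u|^sm_y(u)$. Moreover $m_y\le C$ and $\int m_y(u)^2\Lambda(\dd y)\le C|u|^{-(2s-d)_+}$.
\end{lem}

\begin{proof}
Let $x'=p_1\vee p_2$, so that $x'\ge2^{-\gamma}$ and $1-x'\le Cx^{d-\nu}$. By resonance,
\[
G_y(u)=x^d\widetilde F(u/x)+\big[x'^d\widetilde F(u/x')-\widetilde F(u)\big].
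\]
By \eqref{Ftilde}, the $j$th derivative of the bracket is $O(x^{d-\nu}u^{s-j})$. That of the first term is $O(x^{d-s}u^{s-j})$ for $u\le x$. For $u>x$ it is $O(x^{d-\nu}u^{\nu-j})$, by Lemma \ref{L:F}(iii). Altogether,
\[
|G_y^{(j)}(u)|\le Cu^{s-j}m_y(u),\qquad u>0.
\]
For $u\ge\eps$, we bound $\Delta_\eps^nG_y(u)$ using $j=n$. For $-n\eps\le u<\eps$, we use $j=0$, noting that $u^sm_y(u)$ increases and $m_y(u)$ does not increase on $(0,\infty)$. For smaller $u$ the difference vanishes. The same argument applies to $G$, since $G^{(j)}(u)=O(u^{(s\wedge\nu)-j})$.

The bound $m_y\le C$ follows from $s<d$. Finally, let $q=\min\{d,2(d-\nu)\}$. Then $\int x^q\dd\Lambda\le\int p_2^q\,\dd\Lambda<\infty$, because $\gamma q=\omega_-\wedge2$. If $s\le\nu$, then $m_y^2\le x^q$. If $s>\nu$, then
\[
m_y(u)^2\le x^q(x+|u|)^{2d-q-2s}\le Cx^q(x+|u|)^{d-2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:res}: the lower bound]
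Let $s'<s<H_*$. We have $2s-d<1$, and also $2(s-\nu)<1$ if $\sigma>0$. The singularities in Lemma \ref{L:G} are thus integrable in time. Recall that $Z\in[1/2,2]$ before $T$. Kunita's inequality \cite[Section 4.4]{Ap} and the Burkholder--Davis--Gundy inequality, applied to \eqref{Ito}, give $\E|\Delta^n_\eps D(t)|^p\le C\eps^{sp}$ on bounded sets, for every $p\ge2$. By Kolmogorov's criterion, the $C^{s'}$ norm of $D$ on $[-n,n+2]$ has moments of all orders. We include it in $L$.

There are no positive jumps, so $\sum_{i\ge0}z_i^d\le CL$. Hence $|D|\le CL$, and Lemma \ref{L:F}(iii) gives $|D^{(n)}(t)|\le CLt^{-n}$ for $t\ge2$. These two bounds yield
\[
|\Delta^n_\eps D(t)|\le CL\,\eps^{s'}(1+|t|)^{-s'}
\]
for $t\ge2$. For $-n\eps\le t<2$, the same inequality follows from the H\"older norm if $\eps\le1$, and from $|D|\le CL$ if $\eps>1$. So $(B_{s'})$ holds. Since $F$ is smooth on $(0,\infty)$, \eqref{transfer} gives $h((0,\infty))\ge H_*$.
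\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{T:res}: the upper bound]
By Lemmas \ref{L:01} and \ref{L:fluct}, we may assume $H_*<(d+1)/2$. It suffices to derive a contradiction from the assumption that $A$ is $s_1$-rigid for some $s_1>H_*$.

\emph{Step 1: expansion at the origin.} We claim that, for some $\delta>0$, as $u\downarrow0$,
\begin{equation}\label{small}
A(u)=F(u)+\sigma c_0\int_0^{u\wedge T}Z(r)^{d-\nu-1/2}(u-r)^\nu\dd B_r+O_\P(u^{H_*+\delta}).
\end{equation}
Let $s<H_*$. The sum of $z_v^{q_0}$ over the daughters $i\ge1$ born before $u$ and their descendants has mean at most $Cu$. So, with probability tending to $1$, we have $T>u$ and every block $v\ne\varnothing$ born before $u$ has scale at most $u^{1/(2q_0)}$. By \eqref{tail} with $s_0=H_*$,
\[
\sum_{v\ne\varnothing}D_v(u)=O_\P\big(u^{s+a/(2q_0)}\big),
\]
where $a$ does not depend on $s$. By Lemma \ref{L:G}, the jump integral in \eqref{Ito} at $t=u$ has second moment $O(u^{(2s+1)\wedge(d+1)})$. Finally, $G(u)=c_0u^\nu/\gamma+O(u^s)$, and the remainder contributes $O_\P(u^{s+1/2})$ to the Brownian integral. Taking $s$ close to $H_*$ proves \eqref{small}.

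\emph{Step 2: the Gaussian term.} Suppose that $\sigma>0$ and $H_*=\nu+1/2$. Then $c_0\ne0$, and \eqref{small} shows that $u^{-H_*}(A(u)-\bar A(u))$ converges in law to a non-degenerate Gaussian variable. This contradicts $s_1$-rigidity.

In all remaining cases $H_*=\nu_*$, and \eqref{small} gives $A(u)-F(u)=O_\P(u^{s_2})$ for some $s_2\in(\nu_*,s_1\wedge d)$. Let $f$ be as in Lemma \ref{L:insert}. Since $A-f=O(u^{s_1})$ almost surely, the deterministic function $F-f$ is $O(u^{s_2})$. As $T_yf=O(u^{s_1})$, we conclude that
\begin{equation}\label{Gsmall}
G_y(u)=O(u^{s_2})\qquad\text{for $\Lambda$-almost every }y.
\end{equation}

\emph{Step 3: inverting $T_y$.} Let $y$ satisfy \eqref{Gsmall}. Then $\widehat{G_y}$ is analytic on $0<\Re w<s_2$. By the interpolation fact and integration by parts, it decays faster than any power on closed substrips. By \eqref{symbol}, $\widehat F=\widehat{G_y}/e_y$ extends meromorphically to this strip.

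A pole $w$ of this extension is a zero of $e_y$ for almost every $y$. Since $\Lambda$ is infinite, it is a zero along a sequence $y\uparrow0$. Put $q=\gamma(d-w)\neq0$ and $x=1-e^y$. Along this sequence,
\[
x^{q-1}=\frac{1-(1-x)^q}{x}\longrightarrow q .
\]
Taking moduli gives $\Re q=1$ and $|q|=1$. Thus $q=1$ and $w=\nu$. This is a simple zero of $e_y$, so the only possible singularity of $\widehat F$ is a simple pole at $\nu$.

The decay of $\widehat F$ follows from a classical division argument. Fix $y$. For $w_0$ in the strip, the functions $e_y(w_0+\cdot)$ belong to the compact family
\[
\{w\mapsto a_1p_1^{-w}+a_2p_2^{-w}-1:\ a_1,a_2\in\mathbb C,\ |a_1|,|a_2|\le1\},
\]
no member of which vanishes identically. Hence, for any $\delta>0$, there is $c>0$ such that every $w_0$ is the center of a circle of radius at most $\delta$ on which $|e_y|\ge c$. By the maximum principle, $\widehat F$ too decays faster than any power on closed substrips.

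We can now move the line of integration in the Mellin inversion formula to $\Re w=s_3\in(\nu_*,s_2)$. This shows that $F(u)$ is a multiple of $u^\nu$ plus $O(u^{s_3})$, which contradicts the definition of $\nu_*$.
\end{proof}

\section{Application to Boltzmann random planar maps}\label{S:maps}

The growth-fragmentations obtained in \cite{BBCK} by slicing Boltzmann maps at heights form a family indexed by $\theta\in(1,3/2]$. They have $\alpha=1-\theta$, $\sigma=0$ and
\[
\kappa_\theta(q)=\frac{\cos(\pi(q-\theta))}{\sin(\pi(q-2\theta))}\cdot\frac{\Gamma(q-\theta)}{\Gamma(q-2\theta)},\qquad\theta<q<2\theta+1 .
\]

\begin{cor}
For every $\theta\in(1,3/2]$, the profile is almost surely continuously differentiable on $(0,\infty)$. On every open interval of $(0,\infty)$ where it does not vanish identically, its H\"older exponent is
\[
\frac1{2(\theta-1)}\quad\text{if }\theta<\frac32,\qquad\qquad\frac32\quad\text{if }\theta=\frac32 .
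\]
\end{cor}

\begin{proof}
We have $\omega_-=\theta+1/2$ and $\beta=\theta$, so
\[
\nu-1=\frac1{2(\theta-1)}<\frac3{4(\theta-1)}=\frac{d+1}2-1 .
\]
For $\theta<3/2$, the cumulant blows up at $2\theta+1$. Cells therefore have positive jumps, and Theorem \ref{T:main}(iii) applies.

For $\theta=3/2$, there are no positive jumps and $\beta=1+\gamma$. We are in the resonant case, with $d=4$ and $\nu=2$. Here $\kappa(q)=\Gamma(q-3/2)/\Gamma(q-3)$, and \eqref{FE} reads
\[
\mu(w)=\frac{\Gamma(1-w/2)}{(w-1)\,\Gamma(-1/2-w/2)}\,\mu(w-1).
\]
This continues $\mu$ to $1<\Re w<3$, with rapid decay and a single simple pole at $w=2$. Mellin inversion gives $\nu_*\ge3$. Hence $H_*=5/2$ in Theorem \ref{T:res}.
\end{proof}

The value $3/2$ in the Brownian case agrees with the known regularity of the ISE density \cite{CM}. It is not the limit of the other exponents, which tend to $1$ as $\theta\uparrow3/2$.

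\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{L:Mellin}]
Analyticity and \eqref{FE} follow from Theorems 2.1 and 2.4(1) of \cite{PS}, applied to $-\eta$. By Theorem 2.3(1) there, $\mu(w)=O(|w|^{-N})$ on each vertical line with $d-q_0<\Re w<1$, for every $N<N_\Psi$. We have $N_\Psi=\infty$ unless $-\eta$ is a compound Poisson process plus a drift $\mathtt b>0$, which forces $\Lambda$ to be finite.

In that exceptional case, the Wiener--Hopf factorization reads, for $w\in i\R$,
\[
\mathtt bw+\int(e^{-wx}-1)\Pi(\dd x)=\Big(\mathtt dw-m_++\int_0^\infty e^{wx}\mu_+(\dd x)\Big)\Big(m_--\int_0^\infty e^{-wx}\upsilon(x)\dd x\Big),
\]
where $\mu_+$ is a finite measure on $(0,\infty)$ and $\upsilon$ is integrable and right-continuous. The cited theorem gives $N_\Psi=\upsilon(0+)/m_-+m_+/\mathtt d$. Dividing the factorization by $w$ and letting $w\to\infty$ shows that $\mathtt b=\mathtt dm_-$. What remains is an identity between Fourier transforms of finite measures, one of which is the derivative of $\upsilon\one_{(0,\infty)}$. Comparing atoms at $0$ gives $\Pi(\R)=\mathtt d\upsilon(0+)+m_+m_-$. Thus $N_\Psi=\Pi(\R)/\mathtt b$. The equation $\kappa(\omega_-)=0$ says that $\Pi(\R)=d\,\mathtt b+\Lambda(\R)$, so $N_\Psi>d$.

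The factor $\Psi(1-w)/(w-1)$ grows at most linearly on vertical lines, and it is bounded in the exceptional case. Hence \eqref{FE} carries the decay to all lines with $\Re w<\nu$. Since $\mu$ is bounded on closed substrips, the Phragm\'en--Lindel\"of principle makes the decay uniform there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:F}]
For non-zero $a\in(d-q_0,\nu)$ and $u>0$, Mellin inversion gives
\begin{equation}\label{inv}
F(u)=\one_{\{a<0\}}+\frac1{2\pi i}\int_{\Re w=a}u^w\mu(w)\frac{\dd w}w .
\end{equation}
Part (iii) follows by differentiation, taking $a>0$ for $u\le1$ and $a<0$ for $u>1$.

(i) For $u\ge\eps$ and $\Re w=a$,
\[
|\Delta_\eps^nu^w|\le Cu^a\min\{1,(1+|w|)\eps/u\}^n\le Cu^{a-s}\eps^s(1+|w|)^s .
\]
Since $s<N$, we may insert this in \eqref{inv}, with $a=s$ for $u\le1$ and $a<0$ for $u>1$. For $-n\eps\le u<\eps$, we use $F((n+1)\eps)\le C(1\wedge\eps^s)$, which holds because $\mu(s)<\infty$. For smaller $u$ the difference is zero.

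(ii) Now $N>1$. Differentiating \eqref{inv} with $a=-\delta$ gives $k(u)\le Cu^{-1-\delta}$. To study $k$ near $0$, put
\[
k_1(u)=\int_{x<-1}\big(F(ue^{-x})-F(u)\big)\Pi(\dd x),\qquad
\Psi_0(w)=\Psi(w)-\int_{x<-1}(e^{wx}-1)\Pi(\dd x).
\]
Let $\delta>0$ be small. By Fubini's theorem and \eqref{FE}, on the line $\Re w=1-\delta$,
\[
\int_0^\infty(k-k_1)(u)\,u^{-w}\dd u=\frac{\Psi_0(1-w)}{w-1}\,\mu(w-1).
\]
The right-hand side is analytic and $O(|w|^{-1-2\delta})$ on $|\Re w-1|\le\delta$. Invert it on the line $\Re w=1+\delta$, where $|u^{w-1}-v^{w-1}|\le C|w|^\delta|u-v|^\delta$ for all $u,v\ge0$. This shows that $k-k_1$, extended by $0$ on $(-\infty,0]$, is $\delta$-H\"older on $\R$. Since $k_1$ is bounded, so is $k$, and $F$ is Lipschitz. Therefore
\[
|\Delta_\eps k_1|\le C\int_{x<-1}(1\wedge\eps e^{-x})\,\Pi(\dd x)\le\frac C{\log(e/\eps)} .
\]
The last step uses $\int_{x<-1}|x|\,\Pi(\dd x)<\infty$, which follows from $\kappa'(\omega_-)>-\infty$.
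\end{proof}

\end{document}
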